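\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\| {#1}\right\|}
\newcommand{\all}[2]{\left\{\, {#1} \, : \, {#2} \,\right\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\Nor}{\mathcal{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hdist}{Hdist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Resolvent estimates without Schur decompositions]
{Resolvent estimates for exponential classes without Schur decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
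Let $A$ be a compact Hilbert space operator with singular numbers
$s_n(A)=O(\exp(-an^\alpha))$. We give a short proof of Bandtlow's bound for
$\norm{(zI-A)^{-1}}$ in terms of the distance from $z$ to the spectrum and the
departure from normality of $A$. The proof compares $A$ with an arbitrary
normal operator having the same eigenvalues, and consists of an inequality for
matrices and a passage to the limit. It yields a somewhat stronger theorem,
along with the corresponding bounds for the Hausdorff distance of spectra.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a compact operator on a Hilbert space, and let $z$ lie at distance
$d>0$ from its spectrum. For normal $A$ the resolvent $(zI-A)^{-1}$ has norm
$1/d$. How much larger can the norm be if $A$ is not normal? For operators in
the \emph{exponential class} $E(a,\alpha)$, whose singular numbers are
$O(\exp(-an^\alpha))$, an answer is given by Bandtlow's theorem
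\cite[Theorem~3.13]{Ban2}: if $0<b\leq a(1+(1+\alpha)^{1/\alpha})^{-\alpha}$,
then
\begin{equation}\label{eq:ban}
\norm{(zI-A)^{-1}}\leq \frac1d\,
f_{b,\alpha}\left(\frac{\nu_{b,\alpha}(A)}{d}\right),
\quad\text{where}\quad
f_{b,\alpha}(r):=\prod_{n=1}^\infty\bigl(1+re^{-bn^\alpha}\bigr).
\end{equation}
The number $\nu_{b,\alpha}(A)$, recalled in Definition~\ref{def:dep}, measures
the departure from normality of $A$. Our purpose is to give a simpler proof of
this theorem.

The proof in \cite{Ban2} follows the method of Henrici \cite{Hen} (see also
\cite{Gil,Ban1}) and has three main ingredients. The first is a Schur
decomposition $A=D+N$ into a normal and a quasi-nilpotent part, taken from
\cite{Ban1}. The second is a resolvent bound for quasi-nilpotent trace class
operators, taken from the theory of Fredholm determinants
\cite[Chapter~X]{GGK}. The third is an addition theorem for exponential
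classes, proved by means of monotone arrangements, which controls $N$. G\"uven
and Bandtlow \cite{GB} treat general rates of decay. They control $N$ more
quickly by Ky Fan's inequality, but retain the Schur decomposition and rely on a
theorem of Dostani\'c for the quasi-nilpotent part. The closest precedent for
our method is \cite{BG}, where Elsner's determinant argument \cite{Els} is
extended to trace class operators. That paper avoids Henrici's method, but its
bounds do not involve the departure from normality and do not contain
\eqref{eq:ban}.

Two observations make all three ingredients unnecessary. The first is that
quasi-nilpotency is irrelevant to \eqref{eq:ban}. If $D$ is \emph{any} normal
matrix with the same eigenvalues as a matrix $A$, then $(zI-D)^{-1}(zI-A)$ has
determinant one, so upper bounds for its other singular numbers give a lower
bound for the smallest. The second is that, being free to choose the
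eigenvectors of $D$, we may take them to be the singular vectors of $A$. This
gives $s_n(A-D)\leq s_n(A)+|\lam_n(A)|$ at once. Beyond the spectral theorem
and Riesz projections, the only tool required is Weyl's inequality. The
resulting theorem is also stronger: $\nu_{b,\alpha}(A)$ is replaced by a
quantity which is never larger, and which is finite in the wider range
$b\leq a/(1+\alpha)$.

The plan is as follows. Section~\ref{sec:classes} contains three short facts
about exponential classes, among them the choice of $D$ (see
Proposition~\ref{prop:choice}). In Section~\ref{sec:res} we prove the resolvent
estimate (see Theorem~\ref{thm:main}), and in Section~\ref{sec:dist} we deduce
the spectral distance formulae. Schur decompositions are constructed only in
the Appendix, on which nothing else depends. There we recover the bound for
$\nu_{b,\alpha}(A)$ itself that accompanies \eqref{eq:ban} in \cite{Ban2}.

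\begin{notation}
All operators are bounded and act on a separable complex Hilbert space $H$,
whose inner product is linear in the first variable. We write $\sigma(A)$ for
the spectrum, $\varrho(A)$ for its complement, and $d(z,\sigma)$ for the
distance from $z$ to a set $\sigma$. For compact $A$, the sequence
$\lam(A)=(\lam_n(A))_{n\in\N}$ lists the non-zero eigenvalues, with algebraic
multiplicity and in order of decreasing modulus, followed by zeros if there are
only finitely many. The order among eigenvalues of equal modulus is
immaterial. The singular numbers are
\[ s_n(A)=\sqrt{\lam_n(A^*A)}=\inf\all{\norm{A-F}}{\rank F<n}. \]
The last expression shows that, for compact $A,B$ and bounded $X,Y$,
\begin{equation}\label{eq:sn}
s_n(XAY)\leq\norm{X}s_n(A)\norm{Y},\qquad
s_{j+k-1}(A+B)\leq s_j(A)+s_k(B).
\end{equation}
Weyl's inequality \cite[Chapter~VI, Theorem~2.1]{GGK} states that, for compact
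$A$,
\begin{equation}\label{eq:weyl}
|\lam_1(A)\cdots\lam_n(A)|\leq s_1(A)\cdots s_n(A)\quad(n\in\N).
\end{equation}
Finally, $\Nor(A)$ denotes the set of compact normal operators $D$ on $H$ with
$\lam(D)=\lam(A)$. Any such $D$ has the same spectrum as $A$.
\end{notation}

\section{Exponential classes}
\label{sec:classes}

\begin{definition}
For $a,\alpha>0$ the \emph{gauge} of a compact operator $A$ is
\[ |A|_{a,\alpha}:=\sup_{n\in\N}s_n(A)\exp(an^\alpha)\in[0,\infty], \]
and $E(a,\alpha)$ consists of those $A$ for which it is finite.
\end{definition}

We begin with the usual eigenvalue bound (cf.\ \cite[Proposition~2.10]{Ban2}).

\begin{lemma}\label{lem:eig}
If $A\in E(a,\alpha)$, then
$|\lam_n(A)|\leq |A|_{a,\alpha}\exp(-an^\alpha/(1+\alpha))$ for all $n\in\N$.
\end{lemma}

\begin{proof}
By \eqref{eq:weyl} we have
$|\lam_n(A)|^n\leq |A|_{a,\alpha}^n\exp(-a\sum_{k=1}^nk^\alpha)$, and the sum
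is at least $\int_0^nx^\alpha\,dx=n^{1+\alpha}/(1+\alpha)$.
\end{proof}

Next we exhibit an element of $\Nor(A)$ whose difference from $A$ is easy to
estimate.

\begin{proposition}\label{prop:choice}
For every $A\in E(a,\alpha)$ there is $D\in\Nor(A)$ with
\[ s_n(A-D)\leq s_n(A)+|\lam_n(A)|\quad(n\in\N). \]
In particular, $|A-D|_{b,\alpha}\leq 2|A|_{a,\alpha}$ whenever
$0<b\leq a/(1+\alpha)$.
\end{proposition}

\begin{proof}
The spectral theorem for $A^*A$ provides orthonormal vectors $v_k$, indexed by
the natural numbers $k\leq\dim H$, such that
$\norm{Ax}^2=\sum_ks_k(A)^2|(x,v_k)|^2$ for all $x\in H$. Put
\[ Dx:=\sum_k\lam_k(A)(x,v_k)v_k. \]
Then $D\in\Nor(A)$. Let $Q$ be the orthogonal projection onto the span of the
$v_k$ with $k<n$. Since $(A-D)Q$ has rank less than $n$,
\[ s_n(A-D)\leq\norm{A(I-Q)}+\norm{D(I-Q)}\leq s_n(A)+|\lam_n(A)|. \]
The last assertion now follows from Lemma~\ref{lem:eig}.
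\end{proof}

To pass from matrices to operators we shall use the following lemma. It is a
simple case of the classical continuity of determinants (cf.\
\cite[Section~XI.9]{DS}), and we prove it directly.

\begin{lemma}\label{lem:limit}
Let $A,A_1,A_2,\ldots\in E(a,\alpha)$, with $\norm{A_m-A}\to0$ and
$|A_m|_{a,\alpha}\leq|A|_{a,\alpha}$ for all $m$. Then, as $m\to\infty$ along a
suitable subsequence,
\[ \prod_{n=1}^\infty(1-w\lam_n(A_m))\to\prod_{n=1}^\infty(1-w\lam_n(A))
\quad(w\in\C). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eig} there is a summable sequence $(t_n)$ with
$|\lam_n(A_m)|\leq t_n$ for all $m$ and $n$. Pass to a diagonal subsequence
along which each $\lam_n(A_m)$ has a limit $\mu_n$. By dominated convergence
the products tend to the absolutely convergent product $\prod_n(1-w\mu_n)$. It
remains to see that every $\mu\neq0$ occurs equally often in $(\mu_n)$ and in
$\lam(A)$.

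Take a closed disc $U$ centred at $\mu$ which contains no point of
$\{0\}\cup\sigma(A)\cup\{\mu_1,\mu_2,\ldots\}$, except possibly $\mu$. The
Riesz projections $\frac1{2\pi i}\int_{\partial U}(\zeta I-A_m)^{-1}\,d\zeta$
exist for large $m$ and converge in norm to that of $A$, so eventually they
have the same rank as the latter. Thus, for large $m$, the number of $n$ with
$\lam_n(A_m)\in U$ is the number of occurrences of $\mu$ in $\lam(A)$. Only the
finitely many $n$ with $t_n\geq d(0,U)$ can contribute to this count. For large
$m$ it therefore also equals the number of $n$ with $\mu_n=\mu$.
\end{proof}

\section{Resolvent estimates}
\label{sec:res}

We start with matrices. As in Henrici's method we factor out $zI-D$, and as in
\cite{Els,BG} we write a determinant as a product of singular numbers.

\begin{lemma}\label{lem:matrix}
Let $A$ and $D$ act on a Hilbert space of finite dimension $m$. Suppose that
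$D$ is normal and that $0<d\leq d(z,\sigma(D))$. Then, for every vector $x$,
\[ \left|\frac{\det(zI-A)}{\det(zI-D)}\right|\norm{x}\leq
\frac1d\prod_{n=1}^{m-1}\left(1+\frac{s_n(A-D)}{d}\right)\norm{(zI-A)x}. \]
\end{lemma}

\begin{proof}
Put $T:=(zI-D)^{-1}(zI-A)=I-(zI-D)^{-1}(A-D)$. Since $s_m(T)$ is the minimum of
$\norm{Ty}$ over unit vectors $y$,
\[ |\det T|\norm{x}=s_1(T)\cdots s_m(T)\norm{x}
\leq s_1(T)\cdots s_{m-1}(T)\norm{Tx}. \]
By normality $\norm{(zI-D)^{-1}}\leq1/d$. Hence
$\norm{Tx}\leq\norm{(zI-A)x}/d$ and, by \eqref{eq:sn},
$s_n(T)\leq1+s_n(A-D)/d$.
\end{proof}

When $A$ and $D$ have the same eigenvalues the quotient of determinants drops
out, and this remains true in the limit.

\begin{proposition}\label{prop:key}
Let $A\in E(a,\alpha)$ and $D\in\Nor(A)$. If $z\in\varrho(A)$ and
$d=d(z,\sigma(A))$, then
\begin{equation}\label{eq:key}
\norm{(zI-A)^{-1}}\leq\frac1d\prod_{n=1}^\infty
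\left(1+\frac{s_n(A-D)}{d}\right).
\end{equation}
\end{proposition}

\begin{proof}
If $\dim H<\infty$, then $\det(zI-A)=\det(zI-D)$, and Lemma~\ref{lem:matrix}
gives the result. So let $\dim H=\infty$, in which case $z\neq0$. Denote the
right-hand side of \eqref{eq:key} by $C$; we may assume that it is finite.

Choose an orthonormal basis $(h_n)_{n\in\N}$ of $H$ with $Dh_n=\xi_nh_n$. Let
$P_m$ be the orthogonal projection onto $H_m:=\spn\{h_1,\ldots,h_m\}$, and put
$A_m:=P_mAP_m$. We apply Lemma~\ref{lem:matrix} to the restrictions of $A_m$
and $D$ to $H_m$. Their difference is a compression of $A-D$, so its singular
numbers are at most those of $A-D$. Cancelling $z^m$ from the two determinants,
we obtain, for $x\in H_k$ and $m\geq k$,
\begin{equation}\label{eq:section}
\left|\frac{\prod_{n=1}^\infty(1-\lam_n(A_m)/z)}
{\prod_{n=1}^m(1-\xi_n/z)}\right|\norm{x}
\leq C\norm{P_m(zI-A)x}\leq C\norm{(zI-A)x}.
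\end{equation}
Consider $\Delta:=\prod_{n=1}^\infty(1-\lam_n(A)/z)$. This product converges
absolutely by Lemma~\ref{lem:eig} and has no vanishing factor, so
$\Delta\neq0$. The denominator in \eqref{eq:section} tends to $\Delta$, because
$(\xi_n)$ and $\lam(A)$ have the same non-zero terms up to order. Along a
subsequence the numerator does too, by Lemma~\ref{lem:limit}: indeed
$\norm{A_m-A}\to0$ as $A$ is compact, and $s_n(A_m)\leq s_n(A)$ by
\eqref{eq:sn}. Thus $\norm{x}\leq C\norm{(zI-A)x}$ for all $x$ in the dense
subspace $\bigcup_kH_k$, and hence for all $x\in H$.
\end{proof}

We now recall the departure from normality used in \cite{Ban2}, together with a
variant suggested by the proposition.

\begin{definition}\label{def:dep}
Let $A$ be compact. We call $A=D+N$ a \emph{Schur decomposition} if
$D\in\Nor(A)$ and the operators $N$ and $(zI-D)^{-1}N$, $z\in\varrho(A)$, are
all quasi-nilpotent, that is, have spectrum $\{0\}$. For $b,\alpha>0$ put
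\begin{align*}
\nu_{b,\alpha}(A)&:=\inf\all{|N|_{b,\alpha}}
{\text{$A=D+N$ is a Schur decomposition}},\\
\delta_{b,\alpha}(A)&:=\inf\all{|A-D|_{b,\alpha}}{D\in\Nor(A)}.
\end{align*}
\end{definition}

The second infimum is taken over a larger set, so
$\delta_{b,\alpha}(A)\leq\nu_{b,\alpha}(A)$. The function $f_{b,\alpha}$ in
\eqref{eq:ban} is finite, continuous and increasing on $[0,\infty)$, and we set
$f_{b,\alpha}(\infty)=\infty$. Here is the main result.

\begin{theorem}\label{thm:main}
Let $A\in E(a,\alpha)$ and $b>0$. If $z\in\varrho(A)$ and $d=d(z,\sigma(A))$,
then
\begin{equation}\label{eq:main}
\norm{(zI-A)^{-1}}
\leq\frac1d\,f_{b,\alpha}\left(\frac{\delta_{b,\alpha}(A)}{d}\right)
\leq\frac1d\,f_{b,\alpha}\left(\frac{\nu_{b,\alpha}(A)}{d}\right).
\end{equation}
Moreover, $\delta_{b,\alpha}(A)\leq2|A|_{a,\alpha}$ whenever
$b\leq a/(1+\alpha)$.
\end{theorem}

\begin{proof}
Insert $s_n(A-D)\leq|A-D|_{b,\alpha}e^{-bn^\alpha}$ into \eqref{eq:key} and
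take the infimum over $D\in\Nor(A)$. This gives the first inequality, and the
second holds because $\delta_{b,\alpha}(A)\leq\nu_{b,\alpha}(A)$. The final
assertion follows from Proposition~\ref{prop:choice}.
\end{proof}

\begin{remark}\mbox{}

(i) The theorem contains \eqref{eq:ban}. It also contains the explicit form of
\eqref{eq:ban} with $2|A|_{a,\alpha}$ in place of $\nu_{b,\alpha}(A)$, and
extends its range, since
\[ a\bigl(1+(1+\alpha)^{1/\alpha}\bigr)^{-\alpha}<\frac{a}{1+\alpha}. \]
For $\alpha=1$, for instance, we may take $b=a/2$ instead of $b=a/3$.

(ii) If $A$ is normal, then $\delta_{b,\alpha}(A)=0$ and \eqref{eq:main} holds
with equality. Conversely, $\delta_{b,\alpha}(A)=0$ makes $A$ a norm limit of
normal operators, and hence normal.

(iii) Combine Propositions~\ref{prop:choice} and~\ref{prop:key} with the
inequality $\prod_n(1+r|\lam_n(A)|)\leq\prod_n(1+rs_n(A))$, $r\geq0$ (see
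\cite[Chapter~VI, Corollary~2.5]{GGK}). The result is
\[ \norm{(zI-A)^{-1}}
\leq\frac1d\prod_{n=1}^\infty\left(1+\frac{s_n(A)+|\lam_n(A)|}{d}\right)
\leq\frac1d\prod_{n=1}^\infty\left(1+\frac{s_n(A)}{d}\right)^2. \]
The last expression is the one underlying the bounds of \cite[Section~4]{BG}.
For exponential classes, \eqref{eq:key} is thus a common source of those bounds
and of \eqref{eq:ban}.
\end{remark}

\section{Bounds for the spectral distance}
\label{sec:dist}

The passage from resolvents to spectra is the argument of Bauer and Fike
\cite{BF}, used here just as in \cite{Ban2}. For non-empty compact sets
$\sigma_1,\sigma_2\subset\C$ write
\[ \hat d(\sigma_1,\sigma_2):=\sup_{z\in\sigma_1}d(z,\sigma_2),\qquad
\Hdist(\sigma_1,\sigma_2):=
\max\{\hat d(\sigma_1,\sigma_2),\hat d(\sigma_2,\sigma_1)\}. \]
The function $g_{b,\alpha}(r):=rf_{b,\alpha}(r)$ is an increasing bijection of
$[0,\infty)$. Let $\tilde g_{b,\alpha}$ be its inverse, and put
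$h_{b,\alpha}(r):=1/\tilde g_{b,\alpha}(1/r)$ for $r>0$ and
$h_{b,\alpha}(0):=0$.

\begin{theorem}\label{thm:dist}
Let $A\in E(a,\alpha)$, let $b>0$, and let $0<M<\infty$ satisfy
$M\geq\delta_{b,\alpha}(A)$.
\begin{itemize}
\item[(i)] For every bounded operator $B$,
\[ \hat d(\sigma(B),\sigma(A))\leq
Mh_{b,\alpha}\left(\frac{\norm{A-B}}{M}\right). \]
\item[(ii)] If $B\in E(a,\alpha)$ and $M\geq\delta_{b,\alpha}(B)$ as well, then
the same bound holds for $\Hdist(\sigma(A),\sigma(B))$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z\in\sigma(B)\cap\varrho(A)$ and $d=d(z,\sigma(A))$. The operator
$I-(zI-A)^{-1}(B-A)=(zI-A)^{-1}(zI-B)$ is not invertible. Hence, by
Theorem~\ref{thm:main},
\[ 1\leq\norm{A-B}\norm{(zI-A)^{-1}}
\leq\frac{\norm{A-B}}{M}\,g_{b,\alpha}\left(\frac Md\right). \]
Solving for $d$ proves (i), and (ii) follows by symmetry.
\end{proof}

\begin{remark}
Taking $M=\nu_{b,\alpha}(A)$ in (i) and
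$M=\max\{\nu_{b,\alpha}(A),\nu_{b,\alpha}(B)\}$ in (ii) gives the formulae of
\cite[Theorem~4.2]{Ban2}, for every $b$ for which these numbers are positive
and finite. If they vanish we may let $M\downarrow0$, and the bound becomes
$\norm{A-B}$.
\end{remark}

\section{Appendix: Schur decompositions}

Theorem~\ref{thm:main} provides a finite bound without any information about
$\nu_{b,\alpha}(A)$. For completeness we show that the last member of
\eqref{eq:main} is also finite in the range of $b$ stated with \eqref{eq:ban}.
The result is \cite[Proposition~3.12]{Ban2}. The construction is the classical
one (cf.\ \cite[Theorem~3.2]{Ban1}), and the use of \eqref{eq:sn} follows
\cite{GB}.

\begin{proposition}
If $A\in E(a,\alpha)$ and $0<b\leq a(1+(1+\alpha)^{1/\alpha})^{-\alpha}$, then
$\nu_{b,\alpha}(A)\leq2|A|_{a,\alpha}$.
\end{proposition}

\begin{proof}
For each non-zero eigenvalue of $A$ choose a basis of its generalised
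eigenspace in which $A$ is upper triangular. Merge these bases in the order
given by $\lam(A)$ and orthonormalise. We obtain vectors $e_n$, one for each
non-zero $\lam_n(A)$, with
$(A-\lam_n(A)I)e_n\in\spn\{e_1,\ldots,e_{n-1}\}$. Put
$Dx:=\sum_n\lam_n(A)(x,e_n)e_n$ and $N:=A-D$, so that $D\in\Nor(A)$.

Let $W$ be $I$ or $(zI-D)^{-1}$, where $z\in\varrho(A)$. If the compact
operator $WN$ is not quasi-nilpotent, then $(WN)^*y=\mu y$ for some $y\neq0$
and $\mu\neq0$. As $WNe_n\in\spn\{e_1,\ldots,e_{n-1}\}$, the identity
$\mu(y,e_n)=(y,WNe_n)$ shows by induction that $y$ is orthogonal to every
$e_n$. Then $D^*y=0$, so $W^*y=cy$ with $c\neq0$, and $\mu y=cN^*y=cA^*y$.
Thus $A^*y=\bar\lam y$ for some $\lam\neq0$. For every $k$, the vector $y$ is
therefore orthogonal to the range of $(A-\lam I)^k$. It is also orthogonal to
the kernel, which lies in the span of the $e_n$. For large $k$ these two
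subspaces span $H$ by the Riesz--Schauder theory, so $y=0$, a contradiction.
Hence $A=D+N$ is a Schur decomposition.

Finally, let $\theta:=(1+(1+\alpha)^{1/\alpha})^{-1}$, so that
$(1-\theta)^\alpha/(1+\alpha)=\theta^\alpha$ and $b\leq a\theta^\alpha$. Given
$n$, put $j=\lceil\theta n\rceil$ and $k=\lceil(1-\theta)n\rceil$. Then
$j+k-1\leq n$, so \eqref{eq:sn} and Lemma~\ref{lem:eig} give
\[ s_n(N)\leq s_j(A)+s_k(D)=s_j(A)+|\lam_k(A)|
\leq2|A|_{a,\alpha}\exp(-a\theta^\alpha n^\alpha). \qedhere \]
\end{proof}

\end{document}
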